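\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\begin{document}
\title{Radius and Minimum Degree in Triangle-Free Graphs: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large can the radius of a connected triangle-free graph be, if it has $n$ vertices and minimum degree $\delta\geq 2$? Dvo\v{r}\'ak, van Hintum, Shaw and Tiba found the exact answer by a long case analysis. We give a short, self-contained proof of their theorem. It rests on one extremal choice: a largest set of vertices with disjoint neighbourhoods that fits inside a small tree.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

How large can the radius of a connected triangle-free graph be, in terms of its order $n$ and its minimum degree $\delta\geq 2$? Following \cite{DHST}, we write $r(n,\delta,4)$ for the maximum, where the $4$ is the lower bound on the girth.

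Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT} proved that $r(n,\delta,4)\leq\frac{n-2}{\delta}+12$, which is sharp apart from the additive constant. Dvo\v{r}\'ak, van Hintum, Shaw and Tiba \cite{DHST} later determined every value.

\begin{thm}[\cite{DHST}]\label{main}
Let $\delta\geq2$. A connected triangle-free graph with $n$ vertices and minimum degree $\delta$ exists if and only if $n\geq2\delta$, and then
\[
r(n,\delta,4)=\begin{cases}
2&\text{if } 2\delta\leq n\leq 2\delta+1,\\
3&\text{if } 2\delta+2\leq n<4\delta,\\
\frac n\delta-1&\text{if $n\geq4\delta$ and $n$ is an odd integer divisible by $\delta$},\\
\lfloor\frac n\delta\rfloor&\text{for all other } n\geq4\delta.
\end{cases}
\]
\end{thm}

The difficulty lies in showing that radius $r\geq4$ forces $n\geq2\lceil r\delta/2\rceil$. The proof in \cite{DHST}, the only one we know of, selects vertices with disjoint neighbourhoods from several shortest paths leaving a centre. The selection depends on $r$ modulo $4$ and on the lengths of the paths. This leads to a table of eleven cases, followed by separate arguments, with further subcases, for $r\equiv1$ and $r\equiv3\pmod4$.

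We give a proof in which the vertices come from an extremal choice and only the parity of $r$ matters. Even $r$ takes one paragraph. For odd $r$, either the same choice suffices or it produces a path, and we finish by sliding this path two steps.

Several ingredients are not new. The extremal examples, Lemma \ref{count} and the idea of a final double count over $2r$ vertices come from \cite{DHST}. Growing a tree through edges at mutual distance at least $3$ is a known way to bound distance parameters of triangle-free graphs up to an additive constant. It goes back at least to Dankelmann and Entringer \cite{DE}; see the proof of \cite[Theorem 2]{DO} for the form closest to ours. Zhan \cite[Lemma 5]{Zhan} grows a tree in a similar way to compare the radius with the independence number. Our contribution is the analysis of the extreme cases of this construction, which removes the additive error. No result from these papers is assumed.

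In Section \ref{setup} we describe the strategy and prove two elementary lemmas. Section \ref{trianglefree} contains the proof of Theorem \ref{main}.

\section{Strategy}\label{setup}

We write $d$ for distance in $G$ and $N(v)$ for the set of neighbours of $v$. A \emph{geodesic} is a shortest path. An \emph{open packing} is a set of vertices no two of which have a common neighbour. Note that a vertex at distance at least $3$ from an open packing can be added to it. Our first aim will be to find an open packing whose size is the radius, for the following reason.

\begin{lemma}\label{count}
If a graph with $n$ vertices and minimum degree $\delta$ has an open packing $T$ of size $r$, then $n\geq2\lceil r\delta/2\rceil$.
\end{lemma}

\begin{proof}
The sets $N(t)$, $t\in T$, are disjoint, so $n\geq r\delta$. This is enough if $r$ is even. Each vertex of $T$ has at most one neighbour in $T$, so if $r$ is odd, some vertex of $T$ has none. That vertex lies in no $N(t)$, and hence $n\geq r\delta+1$.
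\end{proof}

We will place an open packing inside a small tree which is close to every vertex. The next lemma turns such a tree into a bound on the radius, and describes when the bound is attained.

\begin{lemma}\label{tree}
Let $G$ be a connected graph of radius $r$. Let $F\subseteq G$ be a tree with at most $2m$ vertices, and suppose that every vertex of $G$ is within distance $\rho$ of $F$, where $m,\rho\geq1$ are integers. Then $r\leq m+\rho$. If $r=m+\rho$, then $G$ has a walk $y_1\dots y_{2r}$ such that $F$ is the path $y_{\rho+1}\dots y_{2r-\rho}$ and
\[
d(y_1,y_{r+1})=d(y_r,y_{2r})=r.
\]
\end{lemma}

\begin{proof}
Suppose that a longest path of $F$ has $p$ vertices. A middle vertex of this path is within distance $\lfloor p/2\rfloor$ of every vertex of $F$, so $r\leq\lfloor p/2\rfloor+\rho\leq m+\rho$.

If equality holds, then $p=2m$, so $F$ is a path, which we label $y_{\rho+1}\dots y_{2r-\rho}$. Since $G$ has radius $r$, there is a vertex $y_1$ with $d(y_1,y_{r+1})\geq r$. The end $y_{\rho+1}$ is within distance $m$ of $y_{r+1}$, and every other vertex of $F$ is within distance $m-1$ of $y_{r+1}$. As $d(y_1,F)\leq\rho$, this forces $d(y_1,y_{\rho+1})=\rho$ and $d(y_1,y_{r+1})=r$. Let $y_1\dots y_{\rho+1}$ be a geodesic. Extend the other end of $F$ symmetrically, using a vertex $y_{2r}$ with $d(y_r,y_{2r})\geq r$.
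\end{proof}

\section{Triangle-Free Graphs}\label{trianglefree}

Fix $\delta\geq2$, and put
\[
n_2=2\delta,\qquad n_3=2\delta+2,\qquad n_r=2\left\lceil\frac{r\delta}2\right\rceil\quad\text{for } r\geq4.
\]
Theorem \ref{main} is a consequence of three propositions.

\begin{prop}\label{examples}
For all $r\geq2$ and $n\geq n_r$, some connected triangle-free graph with $n$ vertices has minimum degree $\delta$ and radius $r$.
\end{prop}

\begin{prop}\label{small}
A connected triangle-free graph with minimum degree $\delta$ has at least $n_2$ vertices, and at least $n_3$ vertices if its radius is $3$.
\end{prop}

\begin{prop}\label{large}
Let $G$ be a connected triangle-free graph with $n$ vertices, minimum degree $\delta$ and radius $r\geq4$. Then $n\geq n_r$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} from Propositions \ref{examples}, \ref{small} and \ref{large}]
By the propositions, a graph exists exactly when $n\geq2\delta$, and $r(n,\delta,4)$ is then the largest $r\geq2$ with $n_r\leq n$. Since $n_2<n_3<n_4=4\delta<n_5<\cdots$, this gives the stated values for $n<4\delta$.

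For $r\geq4$, the number $n_r$ is $r\delta$ rounded up to an even integer. So for $n\geq4\delta$ the largest such $r$ is $\lfloor n/\delta\rfloor$, unless $n$ is odd and divisible by $\delta$. In that case $n/\delta\geq5$, and the largest such $r$ is $n/\delta-1$.
\end{proof}

The first subsection below deals with the two easy propositions. The second reduces Proposition \ref{large} to two cases, which are settled in the last two subsections.

\subsection{Proof of Propositions \ref{examples} and \ref{small}}

\begin{proof}[Proof of Proposition \ref{examples}]
Adding a new vertex with the same neighbours as a vertex of degree $\delta$ creates no triangle and preserves the minimum degree. It also preserves the radius, when that is at least $2$. So we may assume that $n=n_r$.

For $r=2$ take $K_{\delta,\delta}$. For $r=3$ take $K_{\delta+1,\delta+1}$ with a perfect matching removed. For $r\geq4$, replace the vertices of a cycle of length $2r$ by independent sets $B_0,\dots,B_{2r-1}$, and its edges by complete bipartite graphs. Let $|B_i|=\lceil\delta/2\rceil$ for $i\equiv0,1\pmod4$, and $|B_i|=\lfloor\delta/2\rfloor$ otherwise. This graph is bipartite, has radius $r$ and has $n_r$ vertices. All degrees equal $\delta$, except that for odd $r$ the vertices of $B_0\cup B_{2r-1}$ have degree $2\lceil\delta/2\rceil\geq\delta$.
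\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
The ends of an edge have disjoint neighbourhoods, which gives $2\delta$ vertices. Two vertices at distance $3$ have disjoint closed neighbourhoods, which gives $2\delta+2$ vertices.
\end{proof}

\subsection{The extremal choice}

From now on, $G$ is as in Proposition \ref{large}. A \emph{$k$-frame} is a pair $(F,T)$, where $F\subseteq G$ is a tree with at most $4k-2$ vertices and $T\subseteq V(F)$ is an open packing of $G$ of size $2k$. Since $G$ is triangle-free, an edge together with its two ends is a $1$-frame. Let $k$ be the largest integer for which a $k$-frame exists.

\begin{lemma}\label{frame}
If $(F,T)$ is a $k$-frame, then every edge of $G$ has an end within distance $2$ of $T$.
\end{lemma}

\begin{proof}
Suppose not. Among the edges $ab$ with both ends at distance at least $3$ from $T$, choose one with $d(a,T)$ minimal. Then $d(a,T)=3$, since otherwise the first edge of a geodesic from $a$ to $T$ would be a better choice. As $a$ and $b$ have no common neighbour, $T\cup\{a,b\}$ is an open packing. Add to $F$ the edge $ab$ and a geodesic from $a$ to $T$. The result is connected and has at most four new vertices, so a spanning tree of it gives a $(k+1)$-frame, a contradiction.
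\end{proof}

In particular, every vertex is within distance $3$ of $F$. Lemma \ref{tree} with $m=2k-1$ and $\rho=3$ now gives $r\leq2k+2$. If $r\leq2k$, then Lemma \ref{count}, applied to a subset of $T$, proves Proposition \ref{large}. Only $r=2k+2$ and $r=2k+1$ remain.

\subsection{Proof of Proposition \ref{large} for $r=2k+2$}

Let $(F,T)$ be a $k$-frame. Equality holds in Lemma \ref{tree} with $\rho=3$, so we obtain a walk $y_1\dots y_{2r}$ with $F=y_4\dots y_{2r-3}$ and $d(y_1,y_{r+1})=d(y_r,y_{2r})=r$. Every vertex of $F$ is within distance $r-3$ of both $y_r$ and $y_{r+1}$, so $y_1$ and $y_{2r}$ are at distance at least $3$ from $T$. Suppose that they have a common neighbour $z$. Then $z$ is at distance at least $r-1$ from both $y_r$ and $y_{r+1}$, while every vertex of $F$ is within distance $r-4$ of one of these two. Thus $d(z,T)\geq3$, and the edge $zy_1$ contradicts Lemma \ref{frame}. So $y_1$ and $y_{2r}$ have no common neighbour, and in particular are distinct. Hence $T\cup\{y_1,y_{2r}\}$ is an open packing of size $r$, and Lemma \ref{count} applies. \qed

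\subsection{Proof of Proposition \ref{large} for $r=2k+1$}

Here $r\geq5$. By Lemma \ref{count}, we may assume that $G$ has no open packing of size $r$. We will find a walk with $2r$ terms such that each vertex of $G$ is adjacent to at most two of them.

Given a walk $y_1\dots y_{2r}$, call a pair of indices $i<j$ \emph{linked} if $N(y_i)\cap N(y_j)\neq\emptyset$. This includes the case $y_i=y_j$.

\begin{claim}\label{extend}
For every $k$-frame $(F,T)$, there is a walk $y_1\dots y_{2r}$ such that $F$ is the path $y_3\dots y_{2r-2}$ and
\begin{enumerate}
\item[(a)] $y_1\dots y_{r+1}$ and $y_r\dots y_{2r}$ are geodesics;
\item[(b)] every linked pair $i<j$ has $j-i=2$ or $j-i\geq2r-6$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{extend}]
Since $|T|=r-1$, no vertex can be added to the open packing $T$. So every vertex is within distance $2$ of $F$. Equality therefore holds in Lemma \ref{tree} with $m=2k-1=r-2$ and $\rho=2$, and this gives a walk satisfying (a).

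Consecutive indices are not linked, as $G$ is triangle-free. Suppose that $z$ is a common neighbour of $y_i$ and $y_j$, where $3\leq j-i\leq2r-7$. The indices $i,j$ cannot both belong to one of the geodesics in (a), so $i\leq r-1$ and $j\geq r+2$. For $3\leq h\leq2r-2$ we get
\[
d(z,y_h)\leq\begin{cases}
1+(i-3)&\text{if } h\leq i,\\
1+\lfloor(j-i)/2\rfloor&\text{if } i<h<j,\\
1+(2r-2-j)&\text{if } h\geq j.
\end{cases}
\]
Each of these bounds is at most $r-3$. So $z$ is within distance $r-3$ of every vertex of $F$, and hence within distance $r-1$ of every vertex of $G$. This is impossible, as $G$ has radius $r$.
\end{proof}

We now improve (b) by sliding $F$ two steps along the walk and applying the claim again.

\begin{claim}\label{slide}
There is a walk $y_1\dots y_{2r}$ satisfying \textup{(a)} in which every linked pair $i<j$ has $j-i\in\{2,\,2r-2,\,2r-1\}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{slide}]
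Take any walk given by Claim \ref{extend}, and put $\ell=2r-5$. For $a\in\{1,3,5\}$, let $W_a=y_a\dots y_{a+\ell}$, so that $W_3=F$. Call $W_a$ \emph{wide} if its ends are at distance at least $5$. By (a), both $W_1$ and $W_5$ are wide:
\[
d(y_1,y_{2r-4})\geq d(y_1,y_{r+1})-(r-5)=5,\qquad d(y_5,y_{2r})\geq d(y_r,y_{2r})-(r-5)=5.
\]
If $W_a$ is wide and $i<j$ is linked, the triangle inequality gives
\begin{equation}\label{wide}
|i-a|+|j-\ell-a|\geq3.
\end{equation}

For a linked pair with $1\leq i<j\leq\ell+1$, inequality \eqref{wide} with $a=1$ reads $j-i\leq2r-8$, so $j-i=2$ by (b). Since $y_i\neq y_{i+2}$ by (a), it follows that $W_1$ is a path, with $2r-4=4k-2$ vertices. It also follows that its $2k$ vertices
\[
y_1,y_2,\ y_5,y_6,\ \dots,\ y_{4k-3},y_{4k-2}
\]
form an open packing. So $W_1$ with these vertices is a $k$-frame, and the ends of its path are at distance at least $5$. Replace our walk by one that Claim \ref{extend} gives for this frame. Now $W_1$, $W_3$ and $W_5$ are all wide.

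By (b), it remains to exclude a linked pair with $2r-6\leq j-i\leq2r-3$. For such a pair put $h=j-\ell$. Then $-1\leq h-i\leq2$, $i\geq1$ and $h\leq5$, so both $i$ and $h$ lie in $\{0,\dots,6\}$. If $i\neq h$, choose $a\in\{1,3,5\}$ in the closed interval between them. If $i=h$, choose $a\in\{1,3,5\}$ with $|i-a|\leq1$. In both cases $|i-a|+|h-a|\leq2$, contradicting \eqref{wide}.
\end{proof}

To finish, take the walk from Claim \ref{slide}. For a vertex $z$ of $G$, let $I(z)$ be the set of indices $i$ such that $z$ is adjacent to $y_i$. Any two elements of $I(z)$ are linked. No element of $\{2,2r-2,2r-1\}$ is a sum of two elements of this set, equal or not, so $|I(z)|\leq2$ for every $z$.

Suppose first that $y_1$ and $y_{2r}$ are not adjacent. We have $2\in I(y_1)$, so the only other possible elements of $I(y_1)$ are $4$ and $2r$. The first is excluded by (a) and the second by assumption. Thus $|I(y_1)|=1$, and
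\[
2r\delta\leq\sum_{i=1}^{2r}|N(y_i)|=\sum_{z\in V(G)}|I(z)|\leq2n-1.
\]
This gives $n\geq r\delta+1\geq n_r$.

Suppose now that $y_1$ and $y_{2r}$ are adjacent. Then they have no common neighbour, so linked indices have the same parity. The sets $\bigcup_{i\text{ odd}}N(y_i)$ and $\bigcup_{i\text{ even}}N(y_i)$ are therefore disjoint. Each is a union of $r$ neighbourhoods covering no vertex more than twice, so each has at least $\lceil r\delta/2\rceil$ elements. Again $n\geq n_r$, which completes the proof of Proposition \ref{large}, and with it that of Theorem \ref{main}. \qed

\end{document}
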